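\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qed}{\ $\Box$\vspace{5pt}}
\title{Optimal approximation of ODE type solutions\\ to nonlinear diffusion equations by caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\Delta u^m+u^\alpha$ in $\R^N\times(0,\infty)$ with $u(0)=\lambda+\varphi$,
where $m>0$, $\alpha<1$ and $m\ge\alpha$.
Under integrability conditions on $\varphi$, Eom and Ishige approximated
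the normalized difference $U$ between $u$ and a solution to $\zeta'=\zeta^\alpha$
by the heat flow of $\varphi$ and by derivatives of the Gauss kernel.
We show that, for every bounded $\varphi$, the function $U$ is a rescaled solution to the heat equation up to an error $O(t^{-1})$.
If $\alpha\ne0$, we determine, for each individual solution, both the best possible rate of such an approximation
and the size of the error made by the heat flow of $\varphi$.
If $m>\alpha$, the approximation is the first term of a convergent series which is asymptotic to all orders.
We also give a necessary and sufficient condition for an expansion in derivatives of the Gauss kernel.
\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u^m+u^\alpha & \mbox{in}\quad\R^N\times(0,\infty),\vspace{3pt}\\
u(x,0)=\lambda+\varphi(x) & \mbox{in}\quad\R^N,
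\end{array}
\right.
\end{equation}
under the standing assumptions
\begin{equation}
\label{ass}
m>0,\quad \alpha<1,\quad m\ge\alpha,\quad\lambda>0,\quad\varphi\in BC(\R^N),\quad\inf\varphi>-\lambda.
\end{equation}
Solutions are classical, continuous up to $t=0$, and lie between two positive constants on each bounded time interval.
Let $\zeta_\mu(t):=(\mu^{1-\alpha}+(1-\alpha)t)^{1/(1-\alpha)}$, which solves $\zeta'=\zeta^\alpha$ with $\zeta(0)=\mu$.
By comparison,
\begin{equation}
\label{comp}
\zeta_{\lambda+\inf\varphi}(t)\le u(x,t)\le\zeta_{\lambda+\sup\varphi}(t),
\end{equation}
so that $u/\zeta_\lambda\to1$ uniformly as $t\to\infty$. The effect of diffusion is described in terms of
$$
U(x,t):=\frac{\lambda^\alpha[u(x,t)-\zeta_\lambda(t)]}{\zeta_\lambda(t)^\alpha},
\qquad
\sigma(t):=\int_0^tm\zeta_\lambda(s)^{m-1}\,ds.
$$
The condition $m\ge\alpha$ means exactly that $\sigma(t)\to\infty$. We define $w$ by $w(x,\sigma(t))=U(x,t)$.

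Let us fix the notation. We write $G(x,\tau):=(4\pi\tau)^{-N/2}e^{-|x|^2/4\tau}$ and $e^{\tau\Delta}\varphi:=G(\tau)*\varphi$,
and we call solutions to the heat equation caloric.
The norms of $L^q:=L^q(\R^N)$ and $L^1_K:=L^1(\R^N,(1+|x|)^Kdx)$ are $\|\cdot\|_q$ and $|||\cdot|||_K$,
and $\nu$ is a multi-index.
We say that $F=F(x,\tau)$ has a {\it Gaussian expansion of order $K\ge0$} if there are constants $M_\nu$ such that
\begin{equation}
\label{gauss}
\Big\|F(\tau)-\sum_{|\nu|\le K}M_\nu\partial_x^\nu G(\tau)\Big\|_q
=o\left(\tau^{-\frac N2(1-\frac1q)-\frac K2}\right)\quad\mbox{as $\tau\to\infty$, for all $q\in[1,\infty]$}.
\end{equation}
If $m>\alpha$, we set
$$
\beta:=\frac{1-\alpha}{m-\alpha},\qquad K_*:=N+2\beta,
$$
and then $\sigma(t)^{-\beta}$ is comparable to $t^{-1}$ for large $t$. If $m=\alpha$, then $\sigma(t)$ grows like $\log t$.

ODE type solutions to the heat equation with absorption were analyzed by Ishige and Kobayashi \cite{IKob}.
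For problem (P), Eom and Ishige \cite[Theorems~1.1 and 1.2]{EI} obtained the following.
\begin{itemize}
\item[(a)] If $\varphi\in L^r$ with $1<r<\infty$, then, for $q\in[r,\infty]$,
\begin{equation}
\label{EI}
\big\|U(t)-e^{\sigma(t)\Delta}\varphi\big\|_q=O\left(\sigma(t)^{-\frac N2\left(\min\{1,\frac2r\}-\frac1q\right)}\right).
\end{equation}
\item[(b)] If $\varphi\in L^1_K$, and $K<K_*$ in the case $m>\alpha$, then $w$ has a Gaussian expansion of order~$K$.
\end{itemize}
Related results for systems and for $p$-Laplacian type equations are in \cite{EI2,ES}.
Statement (b) rests on the expansion theory of \cite{IK,IKK}, which was later refined in \cite{IK2}.
For equations of Ginzburg--Landau type, Kusaba and Ozawa \cite{KO} characterized the optimality of the remainder
in the range where the next term is again Gaussian.
See also \cite{ACT} for a recent comparison of a quasilinear flow with the heat flow.
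As far as we know, (a) and (b) are the most precise results available for (P).
They do not cover data that are merely bounded, and they give no lower bounds.
If $m>\alpha$, their accuracy is limited even for compactly supported $\varphi$.
\vspace{5pt}

Our first theorem identifies the size of the left-hand side of \eqref{EI}. Set
$$
E_\varphi:=\int_0^1(e^{s\Delta}\varphi)^2\,ds.
$$
\begin{theorem}
\label{T1}
Assume \eqref{ass}. There is $C>0$ such that
\begin{equation}
\label{t1}
\big\|U(t)-e^{\sigma(t)\Delta}\varphi\big\|_q\le C\big\|e^{\sigma(t)\Delta}E_\varphi\big\|_q
\le C\big\|e^{\sigma(t)\Delta}(\varphi^2)\big\|_q
\end{equation}
for all $q\in[1,\infty]$ and all large $t$, where the norms may be infinite. If $\alpha\ne0$, then also
\begin{equation}
\label{t1low}
\big\|U(t)-e^{\sigma(t)\Delta}\varphi\big\|_q\ge C^{-1}\big\|e^{\sigma(t)\Delta}E_\varphi\big\|_q.
\end{equation}
If $\alpha=0$, then \eqref{t1} holds with $C\sigma(t)^{-\min\{1,1/m\}}$ in place of $C$.
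\end{theorem}
Thus $e^{\sigma(t)\Delta}\varphi$ need not approximate $U$ at all.
Our second theorem shows that a change of the initial function always gives an approximation, and it finds the best rate.
We call a positive nonincreasing function $\omega$ on $[0,\infty)$ a {\it rate} if $\sup_{\tau\ge0}\omega(\tau)/\omega(2\tau)<\infty$.
\begin{theorem}
\label{T2}
Assume \eqref{ass}. Then there is $\psi\in BC(\R^N)$ such that
\begin{equation}
\label{t20}
\big\|U(t)-e^{\sigma(t)\Delta}\psi\big\|_\infty=O(t^{-1})\quad\mbox{as}\quad t\to\infty.
\end{equation}
More generally, let $q\in[1,\infty]$, let $\varphi\in L^{2q}$ and let $\omega$ be a rate. If
\begin{equation}
\label{t2a}
\|U(t)\|_{2q}^2=O\big(\omega(\sigma(t))\big),
\end{equation}
then the same $\psi$ satisfies
\begin{equation}
\label{t2b}
\big\|U(t)-e^{\sigma(t)\Delta}\psi\big\|_q=O\big(t^{-1}\omega(\sigma(t))\big).
\end{equation}
Conversely, if $\alpha\ne0$ and \eqref{t2b} holds for some $\psi\in BC(\R^N)$, then \eqref{t2a} holds.
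\end{theorem}
\begin{remark}
{\rm (i)} Estimate \eqref{t1} contains \eqref{EI}.
If $r\le2$ and $\alpha\ne0$, then by \eqref{t1low} every $\varphi\not\equiv0$ attains the rate in \eqref{EI}.
If $r>2$, then no $\varphi$ attains it: approximating $\varphi^2$ in $L^{r/2}$ by compactly supported functions turns $O$ into $o$.
\newline
{\rm (ii)} If $\varphi\in L^r$ with $1\le r\le\infty$, then Theorem~{\rm\ref{T2}} and \eqref{LpLq} below give
$$
\big\|U(t)-e^{\sigma(t)\Delta}\psi\big\|_q=O\left(t^{-1}\sigma(t)^{-\frac N2(\frac2r-\frac1q)}\right),\qquad \max\{1,r/2\}\le q\le\infty.
$$
This is smaller than the bound in \eqref{EI} by at least the factor $t^{-1}$.
\newline
{\rm (iii)} The lower bounds fail for $\alpha=0$, as constant functions $\varphi$ show. See, however, Remark~{\rm\ref{R7}}.
\end{remark}

To go beyond the order $t^{-1}$ we use the equation for $w$. With $\tau=\sigma(t)$, set
$\ep(\tau):=\lambda^{-\alpha}\zeta_\lambda(t)^{\alpha-1}$ and $\kappa(\tau):=m^{-1}\zeta_\lambda(t)^{\alpha-m}$.
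Then $u=\zeta_\lambda(1+\ep w)$, $\ep'=-(1-\alpha)\kappa\ep$ and
\begin{equation}
\label{eqw}
\partial_\tau w-\Delta w=\NN(w):=\Delta f+g,\qquad w(0)=\varphi,
\end{equation}
where
$$
f:=\frac{(1+\ep w)^m-1-m\ep w}{m\ep},\qquad
g:=\kappa\,\frac{(1+\ep w)^\alpha-1-\alpha\ep w}{\ep}.
$$
Write $\br s:=1+s$. Let $b:=0$ if $m>\alpha$ and $b:=(1-\alpha)/m$ if $m=\alpha$.
Fix $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.
Let $P_s$ be the Fourier multiplier with symbol $\chi(\br s(|\xi|^2-b))$, and set
\begin{equation}
\label{defK}
\KK(\tau,s):=\left\{
\begin{array}{ll}
e^{(\tau-s)\Delta}(1-P_s) & \mbox{if}\quad s<\tau,\vspace{3pt}\\
-e^{(\tau-s)\Delta}P_s & \mbox{if}\quad s\ge\tau,
\end{array}
\right.
\qquad
[SF](\tau):=\int_T^\infty\KK(\tau,s)F(s)\,ds,
\end{equation}
where $T\ge1$. The backward heat flow makes sense here because the symbol of $P_s$ has compact support.
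The operator $S$ is a right inverse of $\partial_\tau-\Delta$ on $\R^N\times(T,\infty)$.
For a bounded caloric function $v$ we define $V_j=V_j[v]$ by $V_1:=v$ and
\begin{equation}
\label{Vj}
V_j:=S\sum_{k=2}^j\ep^{k-1}\left[\frac1m\binom mk\Delta+\binom\alpha k\kappa\right]
\sum_{j_1+\cdots+j_k=j}V_{j_1}\cdots V_{j_k},\qquad j\ge2.
\end{equation}
\begin{theorem}
\label{T3}
Assume \eqref{ass} and $m>\alpha$. Let $\psi$ be the function constructed in Theorem~{\rm\ref{T2}}.
\begin{itemize}
\item[{\rm (i)}] There are $T\ge1$, $C>0$ and a bounded caloric function $v$ in $\R^N\times(T,\infty)$,
with $\|v(\tau)-e^{\tau\Delta}\psi\|_\infty\le Ce^{-\tau/C}$, such that
$$
w=\sum_{j=1}^\infty V_j[v]\quad\mbox{and}\quad|V_j[v]|\le C2^{-j}\quad\mbox{in}\quad\R^N\times[T,\infty).
$$
\item[{\rm (ii)}] If $\varphi\in L^r$ with $1\le r\le\infty$, then, for all $n\ge1$ and $q\in[r,\infty]$,
$$
\Big\|U(t)-\sum_{j=1}^nV_j[v](\sigma(t))\Big\|_q=O\left(t^{-n}\sigma(t)^{-\frac N2(\frac{n+1}r-\frac1q)}\right).
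$$
The same estimate holds with $e^{\tau\Delta}\psi$ in place of $v$.
\item[{\rm (iii)}] For every $\tilde\psi\in BC(\R^N)$ there is a positive solution to $\partial_tu=\Delta u^m+u^\alpha$,
defined for all large $t$, which satisfies \eqref{t20} with $\tilde\psi$ in place of $\psi$.
\end{itemize}
\end{theorem}
The last two theorems determine when the conclusion of (b) is true.
\begin{theorem}
\label{T4}
Assume \eqref{ass}, $(m,\alpha)\ne(1,0)$ and $\varphi^2\in L^1_K$, where $K\ge0$.
Then $w$ has a Gaussian expansion of order $K$ if and only if both of the following hold:
\begin{itemize}
\item[{\rm (A)}] $e^{\tau\Delta}\varphi$ has a Gaussian expansion of order $K$;
\item[{\rm (B)}] $\|U(t)\|_2^2=o\big(t\,\sigma(t)^{-K/2}\big)$ as $t\to\infty$.
\end{itemize}
\end{theorem}
If $\varphi\in L^1_K$, then $\varphi^2\in L^1_K$ and (A) hold automatically.
In the excluded case $(m,\alpha)=(1,0)$ we have $w=e^{\tau\Delta}\varphi$.
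\begin{theorem}
\label{T5}
Assume \eqref{ass}, $m>\alpha$, $(m,\alpha)\ne(1,0)$ and $\varphi\not\equiv0$.
\begin{itemize}
\item[{\rm (i)}] If $\varphi\in L^1_K$ does not change sign, then $w$ has a Gaussian expansion of order $K$ if and only if $K<K_*$.
\item[{\rm (ii)}] If $|\varphi(x)|\le Ce^{-|x|^2/C}$ for some $C>0$, then there is an integer $d\ge0$ such that
$\|w(\tau)\|_2$ is comparable to $\tau^{-N/4-d/2}$ for large $\tau$,
and $w$ has a Gaussian expansion of order $K$ if and only if $K<K_*+2d$.
\item[{\rm (iii)}] Every integer $d\ge0$ occurs in {\rm (ii)} for some $\varphi\in C_c^\infty(\R^N)$.
\end{itemize}
\end{theorem}

The arguments in \cite{EI,IK,IKK} subtract finitely many moments, and so they need decay in $x$.
We use \eqref{defK} instead: high frequencies are integrated from the past and low frequencies from the future.
This combines the Lyapunov--Perron method, used for diffusion equations in weighted spaces in \cite{W},
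with a time-dependent frequency threshold of the kind introduced by Schonbek \cite{Sch}.
Since the threshold moves, one operator preserves all algebraic decay rates in all $L^q$, and no spectral gap is needed.
The lower bounds in Theorems~\ref{T1} and \ref{T2} come from the fact that $g$ has a sign.

Section~2 contains the linear estimates and Section~3 the basic estimates of $w$.
Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~4, 5 and 6.
Section~7 is devoted to Theorems~\ref{T4} and \ref{T5}.

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants which may change at each occurrence,
and $X\asymp Y$ means $cY\le X\le CY$. Set
$$
\rho_\tau(x):=\tau^{-N/2}\exp\Big(-\sqrt{1+|x|^2/\tau}\Big).
$$
Then $|\nabla\rho_\tau|\le\tau^{-1/2}\rho_\tau$ and $|\Delta\rho_\tau|\le C\tau^{-1}\rho_\tau$.
For fixed $a>0$ and all $F\ge0$,
\begin{equation}
\label{rho}
G(a\tau)\le C\rho_\tau,\qquad\rho_\tau*G(a\tau)\asymp\rho_\tau,\qquad\|\rho_\tau*F\|_q\asymp\|e^{\tau\Delta}F\|_q.
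\end{equation}
The second relation follows from $|\log\rho_\tau(x-y)-\log\rho_\tau(x)|\le|y|/\sqrt\tau$,
and the third follows from the first two and Young's inequality.

We turn to $\KK$. For a convolution operator, $\|\cdot\|$ denotes the total mass of its kernel, which bounds its norm on every $L^q$.
It is at most a constant times the $H^N(\R^N)$ norm of the symbol. From now on
$$
\theta:=\frac{\max\{\tau-s,0\}}{\br s},\qquad\mbox{so that}\quad1+\theta=\frac{\br\tau}{\br s}\quad\mbox{if}\quad s\le\tau.
$$
Note that $\theta\ge1/3$ if $\tau\ge1$ and $s\le\tau/2$.
\begin{lemma}
\label{LK}
Let $\tau,s\ge0$ and let $k\ge0$ be an integer. Assume that $k=0$, or $s\ge\tau$, or $\theta\ge1/3$. Then
$$
\|\nabla^k\KK(\tau,s)\|\le C_ke^{-\theta/4}\times
\left\{
\begin{array}{ll}
\br s^{-k/2} & \mbox{if}\quad m>\alpha,\vspace{3pt}\\
\br s^Ne^{b(s-\tau)} & \mbox{if}\quad m=\alpha.
\end{array}
\right.
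$$
\end{lemma}
{\bf Proof.}
Let $m=\alpha$ and $z:=|\xi|^2-b$.
If $s\ge\tau$, the symbol of $-e^{b(\tau-s)}\KK$ is $e^{(s-\tau)z}\chi(\br sz)$.
It is supported in a fixed ball, and $(s-\tau)z\le2$ on its support.
Hence its derivatives of order at most $N$ are bounded by $C\br s^N$.
This settles the case $s\ge\tau$ and gives $\|P_s\|\le C\br s^N$, which settles the case $k=0$, $0<\tau-s<1/3$.

In the remaining cases $\tau-s\ge1/3$. The symbol of $e^{b(\tau-s)}\KK$ is then $e^{-(\tau-s)z}(1-\chi(\br sz))$,
and $z\ge1/\br s$ on its support. After multiplication by a monomial of degree $k$, its derivatives of order at most $N$ are bounded by
$$
C\br s^N(1+\theta)^N(1+|\xi|)^{N+k}e^{-\theta/2}e^{-z/6}.
$$
This proves the lemma for $m=\alpha$.
If $m>\alpha$, the dilation $\xi\mapsto\br s^{-1/2}\xi$ replaces $\br s$ by $1$ and $\tau-s$ by $(\tau-s)/\br s\ge-1$,
and it produces the factor $\br s^{-k/2}$. The same computation then applies with $b=0$.
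\qed

For $q\in[1,\infty]$ and $a\ge0$ set
$$
[F]_q:=\sup_{y\ne0}\frac{\|F(\cdot+y)-F\|_q}{|y|^{1/2}},\quad
|F|_{q,\tau}:=\|F\|_q+\tau^{\frac14}[F]_q,\quad
\|F\|_{q,a}:=\sup_{\tau\ge T}\tau^a|F(\tau)|_{q,\tau}.
$$
Then
\begin{equation}
\label{alg}
|F_1F_2|_{q,\tau}\le|F_1|_{\infty,\tau}|F_2|_{q,\tau},\qquad
|F|_{q,\tau}\le C\big(\|F\|_q+\tau^{1/2}\|\nabla F\|_q\big).
\end{equation}
\begin{lemma}
\label{LS}
Let $m>\alpha$ and $a>0$. There is $C_a$, independent of $T\ge1$ and $q$, such that
$$
\|S\Delta F\|_{q,a}+\|S(\kappa F)\|_{q,a}\le C_a\|F\|_{q,a}.
$$
\end{lemma}
{\bf Proof.}
Let $\|F\|_{q,a}=1$. We have $1/\kappa(s)=m\lambda^{m-\alpha}+(m-\alpha)s$.
Since $\KK$ commutes with translations, Lemma~\ref{LK} bounds $|S(\kappa F)(\tau)|_{q,\tau}$,
as well as the contribution of $s\notin[\tau/2,\tau]$ to $|S\Delta F(\tau)|_{q,\tau}$, by
$$
C\int_1^\infty e^{-\theta/4}(1+\theta)^{1/4}s^{-1-a}\,ds\le C\tau^{-a}.
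$$
For the remaining $s$ we use the usual Schauder argument.
The function $\tilde F:=(1-P_s)F(s)$ satisfies $[\tilde F]_q\le C\tau^{-a-1/4}$.
Since $\nabla^kG$ has mean zero, $\|\nabla^ke^{h\Delta}\tilde F\|_q\le Ch^{1/4-k/2}[\tilde F]_q$ for $k=2,3$ and $h>0$.
So these $s$ contribute at most $C\tau^{-a-1/4}\int_0^\tau h^{-3/4}dh\le C\tau^{-a}$ to the $L^q$ norm, and at most
$$
C\tau^{-a-\frac14}\int_0^\infty\min\{1,|y|h^{-1/2}\}h^{-3/4}\,dh\le C\tau^{-a-\frac14}|y|^{1/2}
$$
to the $L^q$ norm of the increment with step $y$.
\qed

Finally we recall the Taylor expansion of $G$ in space and time (cf.\ \cite{IK2,KO}).
Define polynomials $H_\nu$ by $e^{-y\cdot\xi-s|\xi|^2}=\sum_\nu H_\nu(y,s)\xi^\nu$, and set $\varrho:=|y|+\br s^{1/2}$.
By homogeneity,
\begin{equation}
\label{Hnu}
|H_\nu|+\br s|\Delta_yH_\nu|\le C\varrho^{|\nu|}.
\end{equation}
\begin{lemma}
\label{LT}
Let $\ell\ge0$ have integer part $[\ell]$, and set
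$R:=G(x-y,\tau-s)-\sum_{|\nu|\le\ell}H_\nu(y,s)\partial_x^\nu G(x,\tau)$.
For $\tau\ge2$ and $0\le s\le\tau/2$,
$$
\|R\|_{L^q_x}+\br s\|\Delta_yR\|_{L^q_x}
\le C\tau^{-\frac N2(1-\frac1q)-\frac\ell2}\varrho^\ell\min\Big\{1,\big(\varrho/\sqrt\tau\big)^{[\ell]+1-\ell}\Big\}.
$$
\end{lemma}
{\bf Proof.}
If $\varrho\ge\sqrt\tau$, we estimate each term separately, using \eqref{Hnu}.
Let $\varrho<\sqrt\tau$. Then $R$ and $\Delta_yR$ are the values at $h=1$ of the remainders after the Taylor polynomials of degree $[\ell]$ of
$$
h\mapsto G(x-hy,\tau-h^2s)\quad\mbox{and}\quad h\mapsto h^2(\Delta G)(x-hy,\tau-h^2s).
$$
For $0\le h\le1$, the $L^q_x$ norms of the $k$-th derivatives of these functions are at most
$C\tau^{-\frac N2(1-\frac1q)}(\varrho/\sqrt\tau)^k$ and $\varrho^{-2}$ times this quantity, respectively. Take $k=[\ell]+1$.
\qed

Taking $s=0$ and using dominated convergence, we see that $e^{\tau\Delta}\varphi$ has a Gaussian expansion of order $\ell$ if $\varphi\in L^1_\ell$.
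Its coefficients are $\int H_\nu(y,0)\varphi\,dy$, and its remainder is at most
$C|||\varphi|||_\ell\,\tau^{-\frac N2(1-\frac1q)-\frac\ell2}$ for $\tau\ge2$.

\section{Preliminary estimates of solutions}
In this section the constants depend on $\varphi$ only through positive lower and upper bounds of $\lambda+\varphi$.
We have $\ep(\sigma(t))\asymp(1+t)^{-1}$, $\int_0^\infty\kappa\ep\,d\tau<\infty$ and
\begin{equation}
\label{ep}
\begin{array}{lll}
\ep=\lambda^{-1}(1+\tau/\tau_*)^{-\beta},\quad & \kappa=[(m-\alpha)(\tau+\tau_*)]^{-1}\quad & \mbox{if}\quad m>\alpha,\vspace{3pt}\\
\ep=\lambda^{-1}e^{-b\tau}, & \kappa=1/m & \mbox{if}\quad m=\alpha,
\end{array}
\end{equation}
where $\tau_*:=m\lambda^{m-\alpha}/(m-\alpha)$.
The ratio $\zeta_\mu/\zeta_\lambda$ lies between $1$ and $\mu/\lambda$, and $\partial_\mu\zeta_\mu=(\zeta_\mu/\mu)^\alpha$.
So \eqref{comp} gives $|w|\le C$ and $1+\ep w\asymp1$. By Taylor's formula,
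\begin{equation}
\label{fg}
f=\ep w^2p_1(\ep w),\qquad g=\kappa\ep w^2p_2(\ep w),
\end{equation}
where
$$
p_1(z):=(m-1)\int_0^1(1-h)(1+hz)^{m-2}dh,\quad
p_2(z):=\alpha(\alpha-1)\int_0^1(1-h)(1+hz)^{\alpha-2}dh.
$$
In particular, if $\alpha\ne0$, then $g$ does not change sign and $|g|\asymp\kappa\ep w^2$.
We can also write \eqref{eqw} as
\begin{equation}
\label{lin}
\partial_\tau w=\mbox{div}\,(A\nabla w)+Bw,\qquad A:=(1+\ep w)^{m-1}\asymp1,\quad B:=\kappa\ep w\,p_2(\ep w).
\end{equation}
The next lemma is a pointwise form of \cite[Lemmas~3.2 and 3.3]{EI}.
\begin{lemma}
\label{LA}
For $0\le s<\tau$ and $k\ge0$,
\begin{equation}
\label{point}
|w(\tau)|\le Ce^{C(\tau-s)\Delta}|w(s)|,\qquad|\nabla^kw(\tau)|\le C_k\tau^{-k/2}e^{C\tau\Delta}|w(\tau/2)|.
\end{equation}
If $\varphi$ does not change sign, then $|w(\tau)|\ge c\,e^{c\tau\Delta}|\varphi|$.
\end{lemma}
{\bf Proof.}
By Aronson's theorem \cite[Theorem~7]{Ar}, the fundamental solution of $\partial_\tau-\mbox{div}(A\nabla)$ lies between
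$cG(x-y,c(\tau-s))$ and $CG(x-y,C(\tau-s))$, with constants depending only on $N$ and the bounds of $A$.
Since $\int_0^\infty\|B\|_\infty d\tau<\infty$, the same is true for \eqref{lin} by comparison.
This gives the first and the last assertions.

The function $w(x+\sqrt\tau y,\tau h)$ of $(y,h)\in B(0,1)\times(3/4,1]$ solves an equation of the form \eqref{lin} with coefficients $A$ and $\tau B$.
By \eqref{ep}, these are smooth functions of $(h,w)$, uniformly in $x$ and $\tau$.
The interior H\"older and Schauder estimates \cite[Chapters~III--V]{LSU} therefore bound all derivatives of the solution, and hence of the coefficients, in a smaller cylinder.
Now we regard the equation as a linear one with smooth coefficients, and obtain
$$
|\nabla^kw(x,\tau)|\le C_k\tau^{-k/2}\sup_{B(x,\sqrt\tau)\times(3\tau/4,\tau]}|w|.
$$
The first inequality in \eqref{point}, with $s=\tau/2$, completes the proof.
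\qed

By Jensen's inequality, \eqref{point} remains true when $|w|$ and $|\nabla^kw|$ are replaced by their squares and $\tau^{-k/2}$ by $\tau^{-k}$.
Together with \eqref{fg}, this yields, for $1\le r\le q\le\infty$,
\begin{align}
\label{LpLq}
&\|w(\tau)\|_q\le C(\tau-s)^{-\frac N2(\frac1r-\frac1q)}\|w(s)\|_r,\\
\label{Dfg}
&|\nabla^kf(\tau)|+\kappa(\tau)^{-1}|\nabla^kg(\tau)|\le C_k\ep(\tau)\tau^{-k/2}e^{C\tau\Delta}[w(\tau/2)^2].
\end{align}
We abbreviate $\NN(w)(s)$ to $\NN(s)$. Duhamel's formula reads
\begin{equation}
\label{duh}
w(\tau)-e^{\tau\Delta}\varphi=\int_0^\tau e^{(\tau-s)\Delta}\NN(s)\,ds.
\end{equation}
Near $s=0$, the Laplacian in $\NN$ is always understood to act on the kernel.
\begin{lemma}
\label{LO}
Let $J:=\int_0^1w(s)^2ds$. Then $\rho_\tau*J\asymp\rho_\tau*E_\varphi$ in $\R^N$, uniformly for $\tau\ge1$.
\end{lemma}
{\bf Proof.}
We use Ole\u{\i}nik's test function (see \cite[Chapter~5]{V}).
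Let $v(s):=e^{s\Delta}\varphi$, and write $w+f=aw$, where $a\asymp1$.
Set $Z(s):=\int_0^s(aw-v)\,ds'$. Then
\begin{equation}
\label{Z}
w-v=\Delta Z+\int_0^sBw\,ds'.
\end{equation}
For $s\le1$ we have $|Z|\le Cs$ and $|\Delta Z|\le C$, and hence $|\nabla Z|\le Cs^{1/2}$.
Let $\rho$ be a translate of $\rho_\tau$, so that $|\nabla\rho|\le\rho$.
Multiplying \eqref{Z} by $\rho(aw-v)=\rho\,\partial_sZ$, we get
$$
\int\rho(w-v)(aw-v)\,dx+\frac12\frac d{ds}\int\rho|\nabla Z|^2dx
\le C\int\rho(|w|+|v|)\Big(|\nabla Z|+\int_0^s|w|\,ds'\Big)dx.
$$
Let $z$ be either $w$ or $v$. In both cases $(w-v)(aw-v)\ge c(w^2+v^2)-Cz^2$. By Young's inequality, the function
$$
Y(s):=\int\rho|\nabla Z|^2dx+c\int_0^s\!\!\int\rho(w^2+v^2)\,dx\,ds'
$$
satisfies $Y'\le CY+C\int\rho z^2dx$ in $(0,1)$ and $Y(0+)=0$.
Thus $Y(1)\le C\int_0^1\!\int\rho z^2dx\,ds$. The two choices of $z$ give the two inequalities.
\qed

\section{Proof of Theorem~\ref{T1}}
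Let $\tau\ge4$. Averaging the inequality $w(s)^2\le Ce^{C(s-s')\Delta}[w(s')^2]$ over $s'\in(0,1/2)$, we find
\begin{equation}
\label{wJ}
w(s)^2\le Ce^{Cs\Delta}J,\qquad s\ge1.
\end{equation}
Let $I_f$ and $I_g$ be the contributions of $\Delta f$ and $g$ to \eqref{duh}.
We split the integral $I_g$ at $s=1$ and use \eqref{wJ} and $\int_0^\infty\kappa\ep\,ds<\infty$. This gives
\begin{equation}
\label{Ig}
|I_g|\le Ce^{C\tau\Delta}J.
\end{equation}
In $I_f$ we use $|\Delta G(\tau-s)|\le C\tau^{-1}G(2\tau)$ for $s\le\tau/2$, and \eqref{Dfg} with $k=2$ for $s\ge\tau/2$.
Then \eqref{wJ} gives
\begin{equation}
\label{If}
|I_f|\le C\bar\ep(\tau)e^{C\tau\Delta}J,\qquad\mbox{where}\quad\bar\ep(\tau):=\frac1\tau\int_0^\tau\ep\,ds\to0\quad\mbox{as}\quad\tau\to\infty.
\end{equation}
The first inequality in \eqref{t1} follows from \eqref{Ig}, \eqref{If}, \eqref{rho} and Lemma~\ref{LO}.
The second follows from $(e^{s\Delta}\varphi)^2\le e^{s\Delta}(\varphi^2)$.

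Let $\alpha=0$. Then $I_g=0$. If $m=1$, then also $I_f=0$. If $m\ne1$, then $\beta=1/m\ne1$ and $\bar\ep\le C\tau^{-\min\{1,1/m\}}$.

Let $\alpha\ne0$. Since $g$ has a sign,
$|I_g|\ge c\int_0^1e^{(\tau-s)\Delta}[w(s)^2]\,ds\ge c\,e^{(\tau/2)\Delta}J$.
By \eqref{rho} and \eqref{If},
$$
\rho_\tau*|w(\tau)-e^{\tau\Delta}\varphi|\ge(c-C\bar\ep(\tau))\,\rho_\tau*J\quad\mbox{in}\quad\R^N.
$$
For large $\tau$ we take $L^q$ norms and apply Lemma~\ref{LO} and \eqref{rho}. This proves \eqref{t1low}.
\qed

\section{Proof of Theorem~\ref{T2}}
We define
\begin{equation}
\label{psi}
\psi:=\varphi+\int_0^\infty e^{-s\Delta}P_s\NN(s)\,ds=\varphi-\int_0^\infty\KK(0,s)\NN(s)\,ds.
\end{equation}
Once this integral is known to converge in $L^\infty$, \eqref{duh} gives
\begin{equation}
\label{rep}
w(\tau)-e^{\tau\Delta}\psi=\int_0^\infty\KK(\tau,s)\NN(s)\,ds.
\end{equation}
Assume $\varphi\in L^{2q}$ and \eqref{t2a}. We claim that
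\begin{equation}
\label{claim}
\int_0^\infty\|\KK(\tau,s)\NN(s)\|_q\,ds\le C\ep(\tau)\omega(\tau)\quad\mbox{for $\tau=0$ and for $\tau\ge2$}.
\end{equation}
The hypotheses always hold with $q=\infty$ and $\omega=1$.
So \eqref{claim} shows that $\psi\in BC(\R^N)$, and it yields \eqref{t20} and \eqref{t2b}. It also shows that $\psi-\varphi\in L^q$.

By \eqref{LpLq}, $\|w(s)\|_{2q}^2\le C\omega(s)$ for all $s\ge0$. Hence \eqref{Dfg} gives
\begin{equation}
\label{fgq}
\|\nabla^kf(s)\|_q+\kappa(s)^{-1}\|\nabla^kg(s)\|_q\le C_ks^{-k/2}\ep(s)\omega(s).
\end{equation}
Since $\omega$ is a rate, there is $L>0$ such that $\omega(s)\le C(1+\theta)^L\omega(\tau)$ for all $s,\tau\ge0$.
\vspace{3pt}

\noindent{\it The case $m>\alpha$.}
We let $\Delta$ act on $f$ if $\tau/2<s<\tau$, and on $\KK$ otherwise. By Lemma~\ref{LK} and \eqref{fgq},
$$
\|\KK(\tau,s)\NN(s)\|_q\le Ce^{-\theta/4}\br s^{-1-\beta}\omega(s)\le C\max\{\br s,\br\tau\}^{-1-\beta}\omega(\tau).
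$$
Integration in $s$ gives \eqref{claim}.
\vspace{3pt}

\noindent{\it The case $m=\alpha$.}
Now $e^{b(s-\tau)}\ep(s)=\ep(\tau)$.
For $s\le1$ we let $\Delta$ act on $\KK$, and the integrand in \eqref{claim} is at most $C\ep(\tau)\omega(\tau)$.
For $s\ge1$ we separate the frequencies near zero.
Let $Q$ have the symbol $\chi(4|\xi|^2/b)$, which is supported in $\{|\xi|^2\le b/2\}$.
Since $P_sQ=Q$, we have $\KK(\tau,s)Q=0$ for $s<\tau$ and $\|\KK(\tau,s)Q\|\le Ce^{3b(s-\tau)/4}$ for $s\ge\tau$.
In the latter case \eqref{fgq} gives
$$
\|\KK(\tau,s)Q\NN(s)\|_q\le Ce^{-b(s-\tau)/4}\ep(\tau)\omega(\tau).
$$
With $k:=N+2$, the symbol $(1-\chi(4|\xi|^2/b))|\xi|^{-2k}$ belongs to $H^N$. Therefore
$$
\|(1-Q)\NN(s)\|_q\le C\|\Delta^k\NN(s)\|_q\le Cs^{-N-2}\ep(s)\omega(s),
$$
and Lemma~\ref{LK} gives $\|\KK(\tau,s)(1-Q)\NN(s)\|_q\le Cs^{-2}\ep(\tau)\omega(\tau)$.
These bounds prove \eqref{claim}.
\vspace{3pt}

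\noindent{\it The converse.}
Let $\alpha\ne0$, let $\psi\in BC(\R^N)$ be arbitrary, and set $z(s):=w(s)-e^{s\Delta}\psi$.
Let $\tau\ge1$ and $\rho:=\rho_{\Lambda\tau}$ with a constant $\Lambda\ge1$. By \eqref{eqw},
\begin{equation}
\label{test}
\rho*z(2\tau)-\rho*z(\tau)-\int_\tau^{2\tau}\Delta\rho*z\,ds=\int_\tau^{2\tau}(\Delta\rho*f+\rho*g)\,ds.
\end{equation}
For $s\in[\tau,2\tau]$ we have $\kappa(s)\ge c/\tau$, and so
$$
|\Delta\rho*f|\le C(\Lambda\tau)^{-1}\ep\,\rho*w^2\le C\Lambda^{-1}\rho*|g|
$$
with $C$ independent of $\Lambda$. We fix $\Lambda\ge2C$.
Since $g$ has a sign, the modulus of the right-hand side of \eqref{test} is at least $c\int_\tau^{2\tau}\kappa\ep\,\rho*w^2\,ds$.
Furthermore, $w(3\tau)^2\le C\rho*w(s)^2$ by Lemma~\ref{LA} and \eqref{rho}, and
$\int_\tau^{2\tau}\kappa\ep\,ds\ge c\,\ep(\tau)$ by \eqref{ep}. Taking $L^q$ norms in \eqref{test}, we conclude that
$$
\ep(\tau)\|w(3\tau)\|_{2q}^2\le C\sup_{\tau\le s\le2\tau}\|w(s)-e^{s\Delta}\psi\|_q,\qquad\tau\ge1.
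$$
Hence \eqref{t2b} implies \eqref{t2a}.
\qed

\section{Proof of Theorem~\ref{T3}}
{\bf Proof of (i).}
Let $X$ be the space of continuous complex-valued functions on $\R^N\times[T,\infty)$ with finite norm $\|\cdot\|_{\infty,0}$.
It is a Banach algebra by \eqref{alg}.
By Lemma~\ref{LA}, $\|w\|_X\le M$ with $M>0$ independent of $T\ge1$.
Let ${\mathcal B}$ be the closed ball of radius $8M$ in $X$.
If $16M\ep(T)\le1$, then the binomial series define $f(W)$ and $g(W)$ for $W\in{\mathcal B}$, and
$$
\|f(W)-f(W')\|_{\infty,\beta}+\|\kappa^{-1}(g(W)-g(W'))\|_{\infty,\beta}\le CM\|W-W'\|_X.
$$
We apply Lemma~\ref{LS} with $a=\beta$. The integrals in its proof converge locally uniformly, so they define continuous functions.
Thus $W\mapsto S\NN(W)$ maps ${\mathcal B}$ into $X$, vanishes at $0$, is holomorphic in the interior of ${\mathcal B}$,
and has Lipschitz constant at most $CMT^{-\beta}$. We fix $T$ so large that this constant is at most $1/2$.
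Then, for every $v\in X$ with $\|v\|_X<4M$, the equation
\begin{equation}
\label{fix}
W=v+S\NN(W)
\end{equation}
has a unique solution $W=\Phi(v)\in{\mathcal B}$. The map $\Phi$ is holomorphic, being the uniform limit of the Picard iterates.

Now take $v:=w-S\NN(w)$. Then $\|v\|_X\le3M/2$ and $\Phi(v)=w$. By \eqref{rep},
\begin{equation}
\label{vpsi}
v(\tau)-e^{\tau\Delta}\psi=\int_0^Te^{(\tau-s)\Delta}(1-P_s)\NN(s)\,ds,\qquad\tau>T.
\end{equation}
So $v$ is caloric, and the right-hand side decays exponentially by Lemma~\ref{LK}.
The function $z\mapsto\Phi(zv)$ is holomorphic near the disc $\{|z|\le2\}$ and vanishes at $z=0$.
Comparing powers of $z$ in \eqref{fix}, we see that its Taylor coefficients are the functions $V_j[v]$ in \eqref{Vj}.
Cauchy's inequality gives $\|V_j[v]\|_X\le8M2^{-j}$, and (i) follows on setting $z=1$.
\qed

\noindent{\bf Proof of (ii).}
For $k\ge1$, let $\OO_k$ be the class of functions $F$ such that
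$$
\|F\|_{q,a}<\infty\quad\mbox{with}\quad a=(k-1)\beta+\frac N2\Big(\frac kr-\frac1q\Big),\quad\mbox{for all $q\in[r,\infty]$}.
$$
These classes decrease in $k$, and $\ep\,\OO_k\OO_l\subset\OO_{k+l}$ by \eqref{alg}.
By Lemma~\ref{LS}, the maps $F\mapsto S\Delta F$ and $F\mapsto S(\kappa F)$ preserve $\OO_k$ for $k\ge2$.
Lemma~\ref{LA} gives $w\in\OO_1$.
For any smooth function $p$ on $(-1,\infty)$, multiplication by $p(\ep w)$ preserves $\OO_k$.
So Taylor's formula gives, for every $n\ge1$,
\begin{equation}
\label{tay}
f-\sum_{k=2}^n\frac1m\binom mk\ep^{k-1}w^k\in\OO_{n+1},\qquad
\frac g\kappa-\sum_{k=2}^n\binom\alpha k\ep^{k-1}w^k\in\OO_{n+1}.
\end{equation}
With $n=1$ we get $w-v=S\NN(w)\in\OO_2$. Hence $v\in\OO_1$, and $V_j\in\OO_j$ by \eqref{Vj}.
Assume that $w-\sum_{j<n}V_j\in\OO_n$ for some $n\ge2$. Then, for $2\le k\le n$,
$$
\ep^{k-1}\Big(w^k-\sum_{j_1+\cdots+j_k\le n}V_{j_1}\cdots V_{j_k}\Big)\in\OO_{n+1}.
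$$
Inserting this and \eqref{tay} into $w=v+S\NN(w)$, we get $w-\sum_{j\le n}V_j\in\OO_{n+1}$.
By induction this holds for all $n$, and it is the required estimate.

By Section~5, $\psi\in L^r$, and so $e^{\tau\Delta}\psi\in\OO_1$.
By \eqref{vpsi}, Lemma~\ref{LK} and \eqref{alg}, $|v(\tau)-e^{\tau\Delta}\psi|_{q,\tau}$ decays exponentially for $\tau\ge2T$ and $q\ge r$.
Thus $v-e^{\tau\Delta}\psi$ belongs to every $\OO_k$, and the same induction works with $V_1=e^{\tau\Delta}\psi$.
\qed

\noindent{\bf Proof of (iii).}
Let $v:=e^{\tau\Delta}\tilde\psi$. Choose $M>\sup_{\tau\ge1}|v(\tau)|_{\infty,\tau}$, and then $T$ as in the proof of (i).
The function $W:=\Phi(v)$ is real, satisfies $|\ep W|\le1/2$, and solves the equation in \eqref{eqw} in the sense of distributions.
The map $\Phi$ is holomorphic and commutes with translations in $x$, and $y\mapsto v(\cdot+y)$ is a smooth map into $X$.
Hence all $x$-derivatives of $W$ lie in $X$, and $W$ is a classical solution.
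By Lemma~\ref{LS}, $\|W-v\|_{\infty,\beta}<\infty$.
Therefore $u:=\zeta_\lambda(1+\ep W)$, with $\tau=\sigma(t)$, has the required properties.
\qed

\section{Proofs of Theorems~\ref{T4} and \ref{T5}}
If $m=\alpha$, then in this section $\beta$ denotes any number larger than $K/2$, and $K_*:=N+2\beta$.
In all cases $\ep(s)+\br s\kappa(s)\ep(s)\le C\br s^{-\beta}$.
For an integer $d\ge0$ and for $C_0,\delta>0$ and $T\in(0,\infty]$, consider the condition
\begin{equation}
\tag{$D_d$}
|||\varphi^2|||_K\le C_0\delta^2,\qquad\|w(\tau)\|_2^2\le C_0\delta^2\br\tau^{-\frac N2-d}\quad\mbox{for}\quad0\le\tau<T.
\end{equation}
Except in the proof of Theorem~\ref{T5}~(iii), we use it with $T=\infty$, $\delta=1$ and some $C_0$. Set
$$
n_\nu(T):=\int_0^T\!\!\int_{\R^N}(f\,\Delta_yH_\nu+g\,H_\nu)\,dy\,ds.
$$
\begin{lemma}
\label{LG}
Assume $(D_d)$, and let $0\le\ell\le K$ and $\ell<K_*+2d$. Then $|n_\nu(T)|\le C\delta^2$ for $|\nu|\le\ell$, and
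$$
\tau^{\frac N2(1-\frac1q)+\frac\ell2}\Big\|w(\tau)-e^{\tau\Delta}\varphi-\sum_{|\nu|\le\ell}n_\nu(T)\partial_x^\nu G(\tau)\Big\|_q\le C\delta^2
$$
for $2\le\tau<T$ and $q\in[1,\infty]$, with $C$ independent of $T$ and $\delta$.
If $T=\infty$, the left-hand side tends to $0$ as $\tau\to\infty$.
\end{lemma}
{\bf Proof.}
Let $\gamma>0$ and $R_s:=\br s^{1/2+\gamma}$. Treating $|z|\ge R_s/2$ and $|z|<R_s/2$ separately, we find
$$
\int_{|y|>R_s}\varrho^\ell G(y-z,Cs)\,dy\le C(1+|z|)^\ell.
$$
Since $w(s)^2\le Ce^{Cs\Delta}(\varphi^2)$, it follows that $\int_{|y|>R_s}\varrho^\ell w^2dy\le C\delta^2$.
In $\{|y|\le R_s\}$ we use $(D_d)$. Then
$$
I(s):=\br s^{-1-\beta}\int\varrho^\ell w(s)^2dy
\le C\delta^2\Big(\br s^{-1-\beta}+\br s^{-1-\frac{K_*+2d-\ell}2+\gamma\ell}\Big).
$$
For small $\gamma$ this gives $\int_0^TI\,ds\le C\delta^2$.
By \eqref{Hnu} and \eqref{fg}, $|n_\nu'(s)|\le C\br s^{-(\ell-|\nu|)/2}I(s)$. Hence $|n_\nu(T)|\le C\delta^2$ and
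$$
|n_\nu(T)-n_\nu(\tau/2)|\le C\tau^{-\frac{\ell-|\nu|}2}\int_{\tau/2}^TI\,ds.
$$
In \eqref{duh} we apply Lemma~\ref{LT} for $s\le\tau/2$. For $s\ge\tau/2$, \eqref{Dfg} and \eqref{LpLq} give
$$
\|\NN(s)\|_q\le C\tau^{-1-\beta}\|w(s/2)\|_{2q}^2\le C\delta^2\tau^{-1-\frac N2(1-\frac1q)-\frac{K_*+2d}2}.
$$
So the quantity to be estimated is at most
$$
C\int_0^{\tau/2}\!\!\int\br s^{-1-\beta}\varrho^\ell w^2\min\Big\{1,\Big(\frac\varrho{\sqrt\tau}\Big)^{[\ell]+1-\ell}\Big\}dy\,ds
+C\int_{\tau/2}^TI\,ds+C\delta^2\tau^{-\frac{K_*+2d-\ell}2}.
$$
This is bounded by $C\delta^2$. If $T=\infty$, it tends to $0$ by dominated convergence.
\qed

The functions $\partial_x^\nu G$ are linearly independent and self-similar.
Consequently, if $w$ has a Gaussian expansion whose first nonzero coefficients have order $d$, then
\begin{equation}
\label{lead}
\|w(\tau)\|_2^2\asymp\tau^{-\frac N2-d}\quad\mbox{for large $\tau$}.
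\end{equation}
Likewise, if $\varphi^2\in L^1_K$ and $w$ has a Gaussian expansion of order at least $d$ with $M_\nu=0$ for $|\nu|<d$, then $(D_d)$ holds.
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T4}.}
Let $d_0$ be the least nonnegative integer with $K<K_*+2d_0$. Then $d_0\le K$, because $K_*>1$.
If $m=\alpha$, then $d_0=0$, and (B) is always true. If $m>\alpha$, then (B) is equivalent to
\begin{equation}
\label{B}
\|w(\tau)\|_2^2=o\left(\tau^{-\frac N2-\frac{K-K_*}2}\right).
\end{equation}

Assume (A) and (B). By (A) and \eqref{t1} with $q=2$, condition $(D_0)$ holds.
Suppose that $(D_d)$ holds for some $d<d_0$.
By (A) and Lemma~\ref{LG} with $\ell=d+1$, the function $w$ has a Gaussian expansion of order $d+1$.
Since $2d\le K-K_*$, it follows from \eqref{lead} and \eqref{B} that the coefficients of order at most $d$ vanish. Thus $(D_{d+1})$ holds.
By induction we reach $(D_{d_0})$. Then (A) and Lemma~\ref{LG} with $\ell=K$ give the expansion of order $K$.

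Conversely, assume that $F=w$ satisfies \eqref{gauss}. It is enough to show that $M_\nu=0$ for $|\nu|<d_0$.
Indeed, then $(D_{d_0})$ holds, which implies (B) directly and (A) by Lemma~\ref{LG}.
Suppose that the first nonzero coefficients have order $d<d_0$. Then $m>\alpha$ and $K\ge K_*+2d$. Set
$$
W:=\sum_{|\nu|=d}M_\nu\partial_x^\nu G,\qquad z:=w-\sum_{|\nu|\le K}M_\nu\partial_x^\nu G,
$$
$$
w_L(x,s):=L^{\frac{N+d}2}w(\sqrt Lx,Ls),\qquad z_L(x,s):=L^{N+d+\beta}z(\sqrt Lx,Ls).
$$
Since $(N+K)/2\ge N+d+\beta$, \eqref{gauss} shows that $w_L\to W$ and $z_L\to0$ uniformly in $\R^N\times[1,2]$ as $L\to\infty$.
By \eqref{eqw} and \eqref{fg},
$$
(\partial_s-\Delta)z_L=L^\beta\ep(Ls)\Big[\Delta(p_1w_L^2)+L\kappa(Ls)p_2w_L^2\Big],
$$
where the arguments of $p_1$ and $p_2$ tend to $0$ uniformly.
Using \eqref{ep} and passing to the limit in the sense of distributions, we obtain
$$
(m-1)\Delta(W^2)-\frac{\alpha\beta}sW^2=0\quad\mbox{in}\quad\R^N\times(1,2).
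$$
As $(m,\alpha)\ne(1,0)$, the symbol $(m-1)|\xi|^2+\alpha\beta/s$ is nonzero for almost every $\xi$.
So the Fourier transform of $W(s)^2$ vanishes, and $W=0$. This is a contradiction.
\qed
\begin{remark}
\label{R7}
The last argument applies to $z=w-v$ for any caloric function $v$.
Let $\alpha=0$, $m\ne1$, and let $\varphi\in L^1\setminus\{0\}$ have one sign, so that $M_0\ne0$ by Lemma~{\rm\ref{LA}}.
Then no caloric $v$ satisfies $\|w(\tau)-v(\tau)\|_\infty=o(\tau^{-N-\beta})$.
Thus the rate in \eqref{t2b} cannot be improved in general for $\alpha=0$, $m\ne1$ either.
\end{remark}

The next lemma is proved by the logarithmic convexity method (see \cite{AN,Gh}), applied in self-similar variables.
\begin{lemma}
\label{LU}
Let $m>\alpha$, $\varphi\not\equiv0$ and $|\varphi(x)|\le Ce^{-|x|^2/C}$. Then $\|w(\tau)\|_\infty\ge\tau^{-C'}$ for some $C'$ and all large $\tau$.
\end{lemma}
{\bf Proof.}
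By Lemma~\ref{LA},
\begin{equation}
\label{gb}
|\nabla^kw(x,\tau)|\le C_k\tau^{-k/2}e^{-|x|^2/(C\br\tau)}.
\end{equation}
Choose $T_0\ge1$ such that $A\le4/3$ for $\tau\ge T_0$.
Set $s:=\tau+\tau_1$ and $y:=x/\sqrt s$, where $\tau_1\ge1$ is so large that $|w|\le Ce^{-|y|^2/6}$ for $\tau\le T_0$.
For $\tau\ge T_0$ we have $|\nabla A|\le Cs^{-1/2}$ and $|B|\le Cs^{-1}$. So $\bar w:=s^Le^{-|y|^2/6}$ satisfies
$$
\partial_\tau\bar w-\mbox{div}(A\nabla\bar w)-B\bar w\ge\frac{\bar w}s\Big(L+\frac{|y|^2}{54}-C|y|-C\Big)\ge0
$$
if $L$ is large. By comparison,
\begin{equation}
\label{bar}
|w|\le Cs^Le^{-|y|^2/6}\quad\mbox{for all $\tau\ge0$}.
\end{equation}
By interior estimates, all derivatives of $w$ are $O(e^{-|y|^2/7})$, locally uniformly in $\tau>0$.
This justifies the computations below in the space $L^2(e^{|y|^2/4}dy)$, whose inner product and norm we denote by $(\cdot,\cdot)$ and $\|\cdot\|_*$.

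Let $\eta:=\log s$ and $Z(y,\eta):=w(x,\tau)$. Then $\partial_\eta Z+\LL Z=F$, where
$$
\LL Z:=-\mbox{div}_y(A\nabla_yZ)-\frac A2y\cdot\nabla_yZ,\qquad F:=\frac{1-A}2y\cdot\nabla_yZ+sBZ.
$$
The operator $\LL$ is symmetric and $(\LL Z,Z)=(A\nabla Z,\nabla Z)$.
Fix $\tau_0>0$ with $w(\tau_0)\not\equiv0$. By \eqref{ep}, \eqref{lin} and \eqref{gb},
$$
|y||1-A|+|sB|+|\partial_\eta A|\le Ce^{-\beta\eta}\quad\mbox{for}\quad\tau\ge\tau_0.
$$
As long as $Z\ne0$, the quotient $\Lambda:=(\LL Z,Z)/\|Z\|_*^2$ satisfies
\begin{align*}
\|Z\|_*^2\,\Lambda'&=((\partial_\eta A)\nabla Z,\nabla Z)-2\|(\LL-\Lambda)Z\|_*^2+2((\LL-\Lambda)Z,F)\\
&\le((\partial_\eta A)\nabla Z,\nabla Z)+\tfrac12\|F\|_*^2\le Ce^{-\beta\eta}(1+\Lambda)\|Z\|_*^2.
\end{align*}
So $\Lambda$ stays bounded, and $(\log\|Z\|_*)'=-\Lambda+(F,Z)/\|Z\|_*^2\ge-C$.
Hence $\|Z\|_*$ never vanishes, and $\|Z\|_*\ge cs^{-C}$ for $\tau\ge\tau_0$.
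On the other hand, \eqref{bar} and $7/24>1/4$ give $\|Z\|_*^2\le Cs^{7L/4}\|w(\tau)\|_\infty^{1/4}$. The lemma follows.
\qed

\noindent{\bf Proof of Theorem~\ref{T5}.}
If $\varphi\in L^1_K$ and \eqref{lead} holds, then by Theorem~\ref{T4} and \eqref{B} a Gaussian expansion of order $K$ exists exactly when $K<K_*+2d$.
So it suffices to establish \eqref{lead} in each case.

(i) The upper and lower bounds in Lemma~\ref{LA} give \eqref{lead} with $d=0$.

(ii) Here $\varphi\in L^1_K$ for every $K$, and $(D_0)$ holds by \eqref{LpLq}.
If $(D_d)$ holds, then by Lemma~\ref{LG} the function $w$ has a Gaussian expansion of order $d+1$, whose coefficients of order less than $d$ vanish.
So either \eqref{lead} or $(D_{d+1})$ holds.
By Lemma~\ref{LU} and \eqref{LpLq}, $(D_d)$ cannot hold for every $d$. Thus \eqref{lead} holds for some $d$.

(iii) Fix $d$ and take $K=d$. Choose $\varphi_\nu\in C_c^\infty(\R^N)$, $|\nu|\le d$, such that
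$\int H_{\nu'}(y,0)\varphi_\nu\,dy$ equals $1$ for $\nu'=\nu$ and $0$ for the other $|\nu'|\le d$.
Let $\delta>0$ be small. For ${\bf a}=(a_\nu)_{|\nu|\le d}$ with $|{\bf a}|\le2\delta$, consider the solution with $\varphi=\sum a_\nu\varphi_\nu$, and set
$$
\Psi_T({\bf a}):=\big(a_\nu+n_\nu(T)\big)_{|\nu|\le d},\qquad0\le T<\infty.
$$
By Kato's inequality, two such solutions satisfy $\|w(\tau)-\tilde w(\tau)\|_1\le C\|\varphi-\tilde\varphi\|_1$.
Together with \eqref{gb}, this shows that $\Psi_T({\bf a})$ is continuous in $({\bf a},T)$. Also, $\Psi_0$ is the identity.

Let ${\bf e}$ be the coordinate vector of some multi-index of order $d$, and suppose that $\Psi_T({\bf a})=\delta{\bf e}$.
We show that $(D_0),\dots,(D_d)$ hold on $[0,T)$ with $C_0$ independent of ${\bf a}$, $\delta$ and $T$.
Condition $(D_0)$ follows from \eqref{LpLq}.
If $(D_k)$ holds with $k<d$, then Lemmas~\ref{LG} and \ref{LT} with $\ell=k+1$ give
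$$
\Big\|w(\tau)-\delta\sum_{|\nu|\le k+1}e_\nu\partial_x^\nu G(\tau)\Big\|_2\le C\delta\tau^{-\frac N4-\frac{k+1}2},\qquad2\le\tau<T.
$$
Since $e_\nu=0$ for $|\nu|\le k$, this implies $(D_{k+1})$.
Now $(D_d)$ and Lemma~\ref{LG} with $\ell=d$ give
\begin{equation}
\label{close}
|{\bf a}-\delta{\bf e}|\le C\delta^2.
\end{equation}

For small $\delta$, therefore, $\Psi_T\ne\delta{\bf e}$ on the sphere $|{\bf a}|=2\delta$ for every $T$.
By the homotopy invariance of the Brouwer degree, the equation $\Psi_T({\bf a})=\delta{\bf e}$ has a solution ${\bf a}_T$ for every $T$.
Let ${\bf a}$ be a limit point of ${\bf a}_T$ as $T\to\infty$.
It satisfies \eqref{close}, and the corresponding $w$ satisfies $(D_d)$ on $[0,\infty)$ with the same $C_0$.
By Lemma~\ref{LG}, $w$ has a Gaussian expansion of order $d$ with coefficient vector $\delta{\bf e}+O(\delta^2)$.
Thus, if $\delta$ is small, some coefficient of order $d$ is nonzero, while those of lower order vanish by $(D_d)$.
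This gives \eqref{lead} and completes the proof.
\qed

\end{document}
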